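# A random-walk benchmark for single-electron circuits without a noise model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-electron circuit can be benchmarked by letting its transfer errors accumulate as charge on a node. Errors of opposite sign cancel before readout, so error rates have been extracted by fitting a model of the noise. Here we bound the rates from both sides using the generating function of the counts. The bounds hold for noise of any distribution and spectrum, provided that the errors within a burst do not influence one another. The rates may either be constant during a burst or vary freely below a known cap. For rare errors and weak noise the width of the interval is optimal to leading order. We also give the exact interval as a linear program, finite-sample confidence bounds, and a sharp universal factor of 3/2 between true and observed infidelity. For circuits with arbitrary memory, we strengthen the spread condition of Reifert et al. to the exact range of compatible error rates and determine the minimal number of readouts needed for certification.

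---

Single-electron pumps fail so rarely, and run so fast, that a charge detector cannot follow their individual operations [1]. Reifert, Kokainis, Ambainis, Kashcheyevs and Ubbelohde [2] addressed this by reading the charge $x$ left between two pumps after a burst of $t$ cycles. They described $x$ as a random walk with step probabilities $P_\pm$. Their data rejected constant $P_\pm$, and they obtained error rates from an extension in which $P_\pm$ are Dirichlet-distributed and redrawn on a single timescale. Passing a consistency test does not, however, exclude other environments that produce the same counts with different error rates. Here we determine which error rates are compatible with the counts when no noise model is imposed.

Related methods leave this question open. Error accounting in pump chains [3,4] takes the error rates as known. In randomized benchmarking, slow noise produces mixtures of exponential decays [5], and some temporal correlations are invisible [6]. Colombo [7] recently gave drift-proof confidence intervals for the measured polarization in mirror benchmarking, but these do not certify the underlying infidelity. In counting statistics, factorial cumulants and their generalizations use the generating function to witness correlations [8–10]. We use it to bound the number of events that cancelled and were never observed.

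Let $\lambda_\pm$ be the mean numbers of $\pm1$ errors in a burst, and let $\lambda=\lambda_++\lambda_-$. The measured distribution $p_x^t$ has generating function $G(z)=\sum_xp_x^tz^x$, mean $m$, variance $V$ and parity $\Pi=G(-1)$. Since $\lambda_\pm=(\lambda\pm m)/2$, bounding $\lambda$ bounds both average rates $\lambda_\pm/t$.

We call an environment *passive* if, given its history, the steps $s=1,\dots,t$ are independent, with probabilities $P_\pm^s$. The joint distribution of the $P_\pm^s$ is arbitrary. We treat two classes.

- In a *static* environment, $P_\pm^s$ do not depend on $s$ but may change in any way between bursts. This class contains the baseline, fast-fluctuator and slow-drift models of Ref. [2], and its simulated $1/f$ noise.
- In a *capped* environment, the rates may also change within a burst, subject to $P_+^s+P_-^s\le\varepsilon<1/2$.

Define

$$
R(z)=\frac{2L(z)-m\,[u(z)-u(1/z)]}{u(z)+u(1/z)},\tag{1}
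$$

where

$$
\begin{aligned}
&\text{static, } t \text{ even:} && L=t\,(G^{1/t}-1), && u(z)=z-1,\\
&\text{capped:} && L=\ln G, && u(z)=\varepsilon^{-1}\ln[1+\varepsilon(z-1)].
\end{aligned}
$$

Our main theorem states that every environment in the respective class satisfies

$$
\sup_{z<0}R(z)\;\le\;\lambda\;\le\;\inf_{z>0}R(z),\tag{2}
$$

where $z$ ranges over the values at which $u(z)$ and $u(1/z)$ are real and finite (Supplementary Note I). If the two ends cross, the data exclude the entire class.

At $z=\pm1$ only the mean, variance and parity are needed. For static environments,

$$
\frac{1-\Pi^{1/t}}{2}\;\le\;\langle P_++P_-\rangle\;\le\;\frac Vt+\frac{m^2}{t^2}.\tag{3}
$$

The two sides are equal if and only if $P_\pm$ do not fluctuate. Nothing is therefore lost when the baseline model is true, and one equality characterizes that model within the whole static class. For capped environments,

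$$
\frac{\varepsilon\ln\Pi}{\ln(1-2\varepsilon)}\;\le\;\lambda\;\le\;\frac{V}{1-\varepsilon}.\tag{4}
$$

For a baseline walk, both ends of Eq. (4) have relative error $O(\varepsilon)$, however long the burst.

Excess noise opens the interval. Let $a_\pm=\sum_sP_\pm^s$, with standard deviations $\sigma_\pm$. In the static case $\sigma_\pm=t\,\Delta P_\pm$. For rare errors and weak noise,

$$
R(z)\simeq\lambda-2\operatorname{Cov}(a_+,a_-)+z\sigma_+^2+\sigma_-^2/z.\tag{5}
$$

The $z$-dependence gives the two variabilities separately, whereas a Dirichlet distribution fixes their ratio through the mean rates. Choosing $z=\pm\sigma_-/\sigma_+$ gives an interval of width $4\sigma_+\sigma_-$.

No analysis of $p_x^t$ can guarantee a smaller width. Supplementary Note II constructs two environments with identical counting statistics whose values of $\lambda$ differ by this amount to leading order. For the capped class, the same Note gives a linear program that returns the exact set of compatible rates, for noise of any strength and any collection of burst lengths.

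To indicate the scale, take the values reported for device A in Ref. [2], $P_+=(2.13\pm0.08)\times10^{-5}$ and $P_-=(6.92\pm0.14)\times10^{-5}$. Suppose the fluctuations are static and uncorrelated, and let $t=10^4$. Then $\lambda=0.905$, and about a fifth of the errors cancel before readout. The static interval nevertheless has a leading-order width of only 0.05% of $\lambda$. If the analyst assumes only the cap $\varepsilon=10^{-3}$, both ends of Eq. (4) lie within 0.3% of $\lambda$.

Sampling error must be added to these figures. Supplementary Note III turns Eq. (4) into a confidence interval for the run-averaged rate. It is valid at every sample size, allows different burst lengths to be pooled, and lets the environment react to earlier bursts.

The fidelity of a whole burst can be certified without any small parameter. The return probability $p_0^t$ overstates the probability $F$ that no error occurred, because it includes paths that come back to the origin. In any passive environment in which each operation succeeds with probability at least $1/2$,

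$$
1-p_0^t\;\le\;1-F\;\le\;\tfrac32\,(1-p_0^t),\tag{6}
$$

and the constant $3/2$ is optimal (Supplementary Note IV). This holds for every burst length, for multi-electron errors, and for chains with several monitored nodes.

Passivity fails when an error changes the probability of later errors, for example through the charge it leaves on the node [11]. For such circuits, Ref. [2] proved a spread condition that decides whether consecutive distributions can be connected by steps of length at most one. It does not say how often those steps occur.

Suppose only that the error probability, conditioned on the earlier steps, never exceeds $\varepsilon\le1$. Let $J_x=\sum_{y\le x}(p_y^s-p_y^{s+1})$ and $J_x^\pm=\max(\pm J_x,0)$. Such a step connects $p^s$ to $p^{s+1}$ if and only if

$$
c_x:=\varepsilon p_x^s-J_x^+-J_{x-1}^-\ge0\quad\text{for all }x.\tag{7}
$$

The spread condition is the case $\varepsilon=1$. Moreover, the possible error probabilities of this step form exactly the interval

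$$
\Big[\sum_x|J_x|,\ \ \sum_x|J_x|+2\sum_xh_x^*\Big],\qquad h_x^*=\min(c_x-h_{x-1}^*,\,c_{x+1}),\tag{8}
$$

with $h_x^*=0$ for $x<-s$ (Supplementary Note V).

Memory also changes the best way to take data. With $\pi_s$ the probability of odd charge after $s$ steps,

$$
\lambda\le\pi_t+2\varepsilon\sum_{s=1}^{t-1}\pi_s.\tag{9}
$$

Set $W=1+2\varepsilon(t-1)$. Run the full burst with probability $1/W$, and stop after each shorter length with probability $2\varepsilon/W$. For small $\lambda_0$, about $(W/\lambda_0)\ln(1/\delta)$ readouts without an error then exclude $\lambda\ge\lambda_0$ at significance $\delta$. No choice of lengths up to $t$, even an adaptive one, needs fewer. Using only full bursts replaces $W$ by a factor that grows exponentially in $\varepsilon t$.

In conclusion, accumulated charge determines the error rates of a single-electron circuit up to an explicit interval, without a model for the distribution or spectrum of the noise. The result also makes the link to the ampere proposed in Ref. [2] quantitative. If the individual operations of both pumps form a passive, capped sequence, the current $I=(I_s+I_d)/2$, averaged over source and drain at clock frequency $f$, obeys

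$$
\left|\frac{\langle I\rangle}{ef}-1\right|\le\frac{V}{2t(1-\varepsilon)}.\tag{10}
$$

This bound is attained. It includes coincident failures of the two pumps caused by common noise, which leave no charge on the node.

## Methods

All results are analytical. The numerical illustration substitutes published parameters into our formulas, and no raw data were reanalyzed. Charge readout is taken to be exact. Equations (2)–(4) need resolved values of $x$, whereas Eq. (6) and the linear program also apply to a detector that saturates at large $|x|$.

Passivity and the cap are physical inputs, which the counts can refute but cannot establish. Some such input is unavoidable: a circuit that alternates $+1$ and $-1$ errors with certainty looks flawless at every even $t$. Whenever distributions at different lengths are compared, a shorter burst is treated as the beginning of a longer one.

The proofs use standard tools. Inferring rates from parities is familiar from error correction [12]. The labelling in Claim 5 is a signed version of the thinning used for doubly stochastic Poisson processes [13]. Claim 6 follows the supermartingale method [14], and Claim 7 rests on a theorem of Erdős [15].

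## References

[1] B. Kaestner and V. Kashcheyevs, Rep. Prog. Phys. **78**, 103901 (2015).

[2] D. Reifert, M. Kokainis, A. Ambainis, V. Kashcheyevs and N. Ubbelohde, Nat. Commun. **12**, 285 (2021); arXiv:2003.01673.

[3] M. Wulf, Phys. Rev. B **87**, 035312 (2013); arXiv:1209.1020.

[4] L. Fricke et al., Phys. Rev. Lett. **112**, 226803 (2014).

[5] M. A. Fogarty et al., Phys. Rev. A **92**, 022326 (2015).

[6] V. Srivastava et al., Phys. Rev. Research **8**, 023258 (2026); arXiv:2510.13051.

[7] N. Colombo, arXiv:2612.29350.

[8] D. Kambly, C. Flindt and M. Büttiker, Phys. Rev. B **83**, 075432 (2011).

[9] P. Stegmann, B. Sothmann, A. Hucht and J. König, Phys. Rev. B **92**, 155413 (2015).

[10] J. Zöllner et al., arXiv:2610.19950.

[11] L. Fricke et al., Phys. Rev. B **83**, 193306 (2011).

[12] R. Blume-Kohout and K. Young, arXiv:2504.14643.

[13] J. Mecke, Z. Wahrscheinlichkeitstheorie verw. Geb. **11**, 74 (1968).

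[14] S. R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon, Probab. Surv. **17**, 257 (2020).

[15] P. Erdős, Bull. Amer. Math. Soc. **51**, 898 (1945).

---

# Supplemental information

## SUPPLEMENTARY NOTE I. Bounds on the error rates

Write $q_s=P_+^s+P_-^s$ and $d_s=P_+^s-P_-^s$. In a passive environment, $\lambda_\pm=\langle a_\pm\rangle$ and

$$
G(z)=\Big\langle\prod_{s=1}^tg_s(z)\Big\rangle,\qquad g_s(z)=1+P_+^s(z-1)+P_-^s(1/z-1).
$$

The law of total variance gives

$$
V=\lambda-\Big\langle\sum_sd_s^2\Big\rangle+\operatorname{Var}(a_+-a_-).\tag{S1}
$$

In the capped case set $\alpha=1+\varepsilon(z-1)$ and $\beta=1+\varepsilon(1/z-1)$. The admissible $z$ are those with $\alpha,\beta>0$, which include all $z>0$ and $z=-1$. In the static case every real $z\ne0$ is admissible. At $z=1$, $R$ is defined by its limit, which is $V+m^2/t$ in the static case and $V/(1-\varepsilon)$ in the capped case.

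**Claim 1.** *Equation (2) holds for every static environment with even $t$, and for every capped environment.*

*Proof.* We first show that

$$
L(z)\ge\lambda_+u(z)+\lambda_-u(1/z).\tag{S2}
$$

In the static case $G=\langle g^t\rangle$. For even $t$ the function $y^t$ is convex on the real line, so $G^{1/t}\ge|\langle g\rangle|\ge\langle g\rangle$. This is (S2).

In the capped case, $g_s$ is a convex combination of three positive numbers:

$$
g_s=\frac{P_+^s}{\varepsilon}\,\alpha+\frac{P_-^s}{\varepsilon}\,\beta+\Big(1-\frac{q_s}{\varepsilon}\Big)\cdot1.\tag{S3}
$$

Concavity of the logarithm gives $\ln g_s\ge P_+^su(z)+P_-^su(1/z)$. Hence

$$
G\ge\big\langle e^{a_+u(z)+a_-u(1/z)}\big\rangle\ge e^{\lambda_+u(z)+\lambda_-u(1/z)},
$$

which is again (S2).

Substituting $\lambda_\pm=(\lambda\pm m)/2$ into (S2) yields

$$
2L(z)-m[u(z)-u(1/z)]\ge\lambda\,[u(z)+u(1/z)].
$$

The last bracket equals $(z-1)^2/z$ in the static case and $\varepsilon^{-1}\ln[1+\varepsilon(1-\varepsilon)(z-1)^2/z]$ in the capped case. For $z\ne1$ it has the sign of $z$, and dividing by it proves the claim.

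At $z=1$, Eq. (S1) gives, in the static case,

$$
V+m^2/t=\lambda+t(t-1)\operatorname{Var}d\ \ge\ \lambda.\tag{S4}
$$

In the capped case it gives $V\ge(1-\varepsilon)\lambda$, because $d_s^2\le\varepsilon q_s$. ∎

Evaluating $R(\pm1)$ gives Eqs. (3) and (4). To describe their tightness, put $\kappa=-\ln(1-2\varepsilon)/(2\varepsilon)=1+\varepsilon+O(\varepsilon^2)$.

**Claim 2.** *In the static case with even $t$, $R(-1)=R(1)$ if and only if $P_\pm$ are almost surely constant. In the capped case,*

$$
R(-1)\ge\frac{\lambda-e^{2\lambda}\operatorname{Var}(a_++a_-)}{\kappa},\qquad R(1)\le\frac{\lambda+\operatorname{Var}(a_+-a_-)}{1-\varepsilon},
$$

*and both inequalities in Eq. (4) can be equalities.*

*Proof.* In the static case, constant rates make (S2) and (S4) equalities. Conversely, if $R(-1)=R(1)$, both equal $\lambda$ by Claim 1. Equation (S4) then forces $d$ to be constant. Strict convexity of $y^t$ forces $g(-1)=1-2q$ to be constant as well.

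In the capped case, the bound on $R(1)$ follows from (S1). For the other bound let $y=2(a_++a_--\lambda)\ge-2\lambda$. Taylor's theorem gives $e^{-y}\le1-y+e^{2\lambda}y^2/2$. Therefore

$$
\Pi=\Big\langle\prod_s(1-2q_s)\Big\rangle\le e^{-2\lambda}\langle e^{-y}\rangle\le e^{-2\lambda}\big[1+2e^{2\lambda}\operatorname{Var}(a_++a_-)\big].
$$

Now take logarithms and use $R(-1)=-\ln\Pi/(2\kappa)$.

Finally, $P_+^s=\varepsilon$ and $P_-^s=0$ give $V=t\varepsilon(1-\varepsilon)$ and $\Pi=(1-2\varepsilon)^t$. Both ends of Eq. (4) then equal $\lambda=t\varepsilon$. ∎

In the example of the main text both variances are $2.6\times10^{-4}$. Claim 2 then places the ends of Eq. (4) between $0.997\lambda$ and $1.002\lambda$.

## SUPPLEMENTARY NOTE II. Optimality of the bounds

### A. Width of the interval

By the *rare-error limit* we mean $t\to\infty$ in the static case, or $\varepsilon\to0$ in the capped case, with a fixed, bounded distribution of $(a_+,a_-)$. Write $\delta a_\pm=a_\pm-\lambda_\pm$.

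**Claim 3.** *In the rare-error limit, for $z\ne0,1$,*

$$
R(z)=\lambda+\frac{2z}{(z-1)^2}\ln\big\langle e^{(z-1)(\delta a_+-\delta a_-/z)}\big\rangle.\tag{S5}
$$

*If $|\delta a_\pm|\le\Delta$, then Eq. (5) holds with error $O(\Delta^3)$, uniformly on compact sets of $z\ne0$.*

*Proof.* In this limit $\sum_sq_s^2\to0$ uniformly. Hence $G(z)\to\langle\phi(a_+,a_-)\rangle$, where

$$
\phi(a_+,a_-)=e^{a_+(z-1)+a_-(1/z-1)}.
$$

In both cases $L\to\ln\langle\phi\rangle$ and $u(z)\to z-1$. Substituting into Eq. (1) gives (S5).

For a centered variable with $|Y|\le r$, we have $\ln\langle e^Y\rangle=\frac12\operatorname{Var}Y+O(r^3)$. Indeed, the third derivative of its cumulant generating function is a third central moment under a tilted distribution, and so has modulus at most $(2r)^3$. Thus

$$
R(z)=\lambda+z\operatorname{Var}(a_+-a_-/z)+O(\Delta^3),
$$

which is Eq. (5). The case $z=1$ follows from (S1). ∎

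If $\sigma_-/\sigma_+$ stays bounded away from zero and infinity, the choice $z=\pm\sigma_-/\sigma_+$ bounds the width by $4\sigma_+\sigma_-+O(\Delta^3)$.

Equation (S5) also shows that $R(z)=\lambda$ whenever $(a_+,a_-)$ lies on a line of slope $z$. This is the case for a single two-level fluctuator that shifts both rates, at any amplitude and any switching speed. One end of the interval is then the true value.

### B. Indistinguishable environments

**Claim 4.** *For any $b_+,b_->0$ there are two environments with identical counting statistics in the rare-error limit whose values of $\lambda$ differ by*

$$
\frac{2(e^{b_+}-1)(e^{b_-}-1)}{1+e^{b_++b_-}}.\tag{S6}
$$

*As $b_\pm\to0$ at fixed ratio, both have $\sigma_\pm\sim b_\pm/2$, and the difference is asymptotic to $4\sigma_+\sigma_-$.*

*Proof.* Since $z\cdot z^{-1}=1$,

$$
\int_0^{b_+}\!\!\int_0^{b_-}e^{a_+z+a_-/z}\,da_-\,da_+=(e^{b_+z}-1)(e^{b_-/z}-1).
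$$

Using $e^{a_+z+a_-/z}=e^{a_++a_-}\phi(a_+,a_-)$, this becomes

$$
\phi(0,0)+e^{b_++b_-}\phi(b_+,b_-)=e^{b_+}\phi(b_+,0)+e^{b_-}\phi(0,b_-)+\int_0^{b_+}\!\!\int_0^{b_-}e^{a_++a_-}\phi(a_+,a_-)\,da_-\,da_+.
$$

All weights are positive, and setting $z=1$ shows that each side has total weight $Z=1+e^{b_++b_-}$. After division by $Z$, the two sides define two distributions of $(a_+,a_-)$ with the same $G$. They are realized by $P_\pm^s=a_\pm/t$.

The mean of $a_+$ is $b_+e^{b_++b_-}/Z$ on the left. On the right it is

$$
\frac{b_+e^{b_+}+(b_+e^{b_+}-e^{b_+}+1)(e^{b_-}-1)}{Z}.
$$

The difference is $(e^{b_+}-1)(e^{b_-}-1)/Z$. By symmetry the same holds for $a_-$, which proves (S6).

For small $b_\pm$, each distribution places weight $\frac12+o(1)$ on each of two opposite corners of the rectangle. Hence $\sigma_\pm\sim b_\pm/2$, while (S6) is asymptotic to $b_+b_-$. ∎

Adding the same constant background to $(a_+,a_-)$ in both environments preserves these conclusions. Any interval computed from $p_x^t$ and valid for the whole class must contain both values of $\lambda$.

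### C. Exact set of compatible rates

Let $G_s$ be the generating function after $s$ steps, known for $s$ in some set $\mathcal T\subseteq\{1,\dots,t\}$. Introduce nonnegative variables $w_{jk}^s$ for $j,k\ge0$ and $j+k\le s\le t$. Introduce also nonnegative variables $y_{jk,\tau}^s$ for $j+k\le s-1$ and $\tau\in\{+,0,-\}$. Variables with indices out of range are zero. Impose

$$
\begin{gathered}
w_{00}^0=1,\qquad\sum_\tau y_{jk,\tau}^s=w_{jk}^{s-1},\qquad w_{jk}^s=y_{j-1,k,+}^s+y_{jk,0}^s+y_{j,k-1,-}^s,\\
G_s(z)=\sum_{j,k}w_{jk}^s\,\alpha^j\beta^k\quad(s\in\mathcal T).
\end{gathered}\tag{S7}
$$

The last condition is read coefficient by coefficient in $z$. This is a linear system in $O(t^3)$ variables.

**Claim 5.** *A capped environment reproduces the data with given $\lambda_\pm$ if and only if (S7) has a nonnegative solution with $\lambda_+=\varepsilon\sum j\,w_{jk}^t$ and $\lambda_-=\varepsilon\sum k\,w_{jk}^t$.*

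*Proof.* Given the environment, label each step independently $+$, $-$ or $0$, with the three weights in (S3). Let a step labelled $\pm$ move by $\pm1$ with probability $\varepsilon$, and let all other steps stay. By (S3) this reproduces the original process.

Let $w_{jk}^s$ be the probability of $j$ plus labels and $k$ minus labels among the first $s$ steps. Let $y_{jk,\tau}^s$ be the probability of these counts after $s-1$ steps, followed by label $\tau$. Given the labels, the generating function is $\alpha^j\beta^k$ and the mean error numbers are $\varepsilon j$ and $\varepsilon k$. All the stated equalities follow.

Conversely, given a solution, generate labels by the Markov chain on $(j,k)$ with transition probabilities $y_{jk,\tau}^s/w_{jk}^{s-1}$. States of zero weight are never visited. By induction, the chain has marginals $w^s$. Take the label sequence as the environment, with $(P_+^s,P_-^s)$ equal to $(\varepsilon,0)$, $(0,\varepsilon)$ or $(0,0)$. This environment is passive and capped, and it has the required $G_s$ and $\lambda_\pm$. ∎

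Minimizing and maximizing $\lambda$ subject to (S7) gives the exact interval. For a saturating detector, the coefficient equations are summed over each unresolved bin.

## SUPPLEMENTARY NOTE III. Confidence intervals

Consider bursts $n=1,2,\dots$ of lengths $t_n$, with $\varepsilon t_n\le\Lambda$. Let $\mathcal G_n$ contain everything that preceded burst $n$, together with its length and its step probabilities. We assume that, given $\mathcal G_n$, its steps are independent and capped by $\varepsilon$.

Let $\lambda_n$ and $m_n$ be the conditional means of the number of errors and of the readout $x_n$. Let $o_n=1$ if $x_n$ is odd, and $o_n=0$ otherwise. The run-averaged error rate is $\sum_n\lambda_n/\sum_nt_n$.

**Claim 6.** *Fix $\delta>0$ and $\theta>0$ with $\gamma:=1-\theta(1+3\Lambda)/2>0$, and put $B=\theta^{-1}\ln(1/\delta)$. Let $\mu_n$ and $\ell_n$ be any real functions of the earlier readouts. With probability at least $1-4\delta$, the following hold simultaneously for all $N$, with sums over $n\le N$:*

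$$
\sum\lambda_n\le\frac{\sum(x_n-\mu_n)^2+B}{(1-\varepsilon)\gamma},\tag{S8}
$$

$$
\kappa\sum\lambda_n\ge\sum\Big[\frac{o_n}{\theta}\ln(1+\theta e^{2\ell_n})+\ell_n-\frac{e^{2\ell_n}-1}{2}\Big]-B,\tag{S9}
$$

$$
\Big|\frac{\sinh\theta}{\theta}\sum m_n-\sum x_n\Big|\le\frac{\cosh\theta-1}{\theta}\sum\lambda_n+B.\tag{S10}
$$

*Proof.* Ville's inequality states that a nonnegative supermartingale starting at $1$ ever reaches $1/\delta$ with probability at most $\delta$ [14]. We exhibit four positive factors, each with mean at most $1$ given $\mathcal G_n$. Their running products are supermartingales, so the claim follows by taking logarithms and a union bound. Below, $\mathrm E$ is conditional on $\mathcal G_n$ and the index $n$ is omitted.

**Inequality (S8).** For real $\chi$,

$$
|g_s(e^{\mathrm i\chi})|^2=1-2q_s(1-q_s)(1-\cos\chi)-2P_+^sP_-^s(1-\cos2\chi).
$$

Thus $|\mathrm Ee^{\mathrm i\chi x}|\le e^{-vY}$, where $v=(1-\varepsilon)\lambda\le\Lambda$ and $Y=1-\cos\chi$.

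Take $\chi$ to be an independent centered Gaussian of variance $2\theta$, and denote its average by a bar. Then $\overline Y=1-e^{-\theta}\ge\theta-\theta^2/2$ and $\overline{Y^2}\le\overline{\chi^4}/4=3\theta^2$. Consequently

$$
\mathrm Ee^{-\theta(x-\mu)^2}=\overline{\mathrm Ee^{\mathrm i\chi(x-\mu)}}\le\overline{e^{-vY}}\le1-v\Big(\theta-\frac{\theta^2}{2}\Big)+\frac32v^2\theta^2\le e^{-\theta\gamma v}.
$$

The required factor is $\exp[\theta\gamma v-\theta(x-\mu)^2]$.

**Inequality (S9).** By Eq. (4), $\mathrm Eo\le(1-e^{-2\kappa\lambda})/2$. Convexity gives $e^{-2\kappa\lambda}\ge e^{-2\ell}[1-2(\kappa\lambda-\ell)]$. Hence

$$
\mathrm E(1+\theta e^{2\ell})^o=1+\theta e^{2\ell}\,\mathrm Eo\le\exp\Big[\theta\Big(\kappa\lambda-\ell+\frac{e^{2\ell}-1}{2}\Big)\Big].
$$

The factor is $(1+\theta e^{2\ell})^o$ divided by the right-hand side.

**Inequality (S10).** From $g_s\le e^{g_s-1}$ we obtain

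$$
\mathrm Ee^{\pm\theta x}\le\exp[\pm m\sinh\theta+\lambda(\cosh\theta-1)].
$$

Dividing $e^{\pm\theta x}$ by the right-hand side gives the last two factors. ∎

Natural choices for $\mu_n$ and $\ell_n$ are running estimates of $m$ and $-\frac12\ln\Pi$. At those values, and as $\theta\to0$, the summands in (S8) and (S9) have means $V$ and $-\frac12\ln\Pi$, which recovers Eq. (4). Inequality (S10) splits the total into the two signs of error.

## SUPPLEMENTARY NOTE IV. Burst fidelity and current

Here the syndrome may be a vector, with one component for each monitored node. Each failed operation adds a nonzero vector to it, of any size.

**Claim 7.** *If, given the environment, the operations are independent and each fails with probability at most $1/2$, then Eq. (6) holds. The constant $3/2$ cannot be reduced.*

*Proof.* A nonzero syndrome requires a failure, which gives the left inequality.

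For the right inequality, fix the environment. Mark each operation independently with twice its failure probability, and draw the vector it would add on failing. Let each marked operation fail on the toss of a fair coin. This reproduces the original process.

Condition on the $k$ marked operations and their vectors. Some failure occurs with probability $1-2^{-k}$. Erdős [15] showed that at most $\binom{k}{\lfloor k/2\rfloor}$ of the subset sums of $k$ nonzero real numbers can coincide. Projecting onto a direction orthogonal to none of the vectors therefore gives

$$
\Pr(x=0)\le\rho_k:=2^{-k}\binom{k}{\lfloor k/2\rfloor}.
$$

For $k=1,2,3,4$, the ratio $(1-2^{-k})/(1-\rho_k)$ equals $1$, $3/2$, $7/5$ and $3/2$. The sequence $\rho_k$ is nonincreasing and $\rho_5=5/16$, so for $k\ge5$ the ratio is at most $16/11<3/2$. For $k=0$ no failure occurs. Averaging over the marks, the vectors and the environment proves the inequality.

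Two steps that add $+1$ and $-1$ respectively, each with probability $1/2$, give $1-F=3/4$ and $1-p_0=1/2$. ∎

To obtain Eq. (10), regard the $2t$ individual pump operations as the steps of the walk, each wrong by at most one electron. If $K$ of them fail, the mean of the numbers of electrons entering and leaving differs from $t$ by at most $K/2$. Thus $|\langle I\rangle/(ef)-1|\le\lambda/(2t)$, and Eq. (4) gives the result. Equality holds when each pump independently transfers a surplus electron with probability $\varepsilon$. A single event that carries an electron through both pumps at once lies outside the independence hypothesis.

## SUPPLEMENTARY NOTE V. Quantitative spread condition

In this Note the walk may have arbitrary memory. We require only that each step has length at most one and that, given the earlier steps, it is nonzero with probability at most $\varepsilon$.

**Claim 8.** *Such a step can connect $p^s$ to $p^{s+1}$ if and only if Eq. (7) holds. Its possible error probabilities are exactly those in Eq. (8).*

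*Proof.* Let $r_x$ and $l_x$ be the probabilities of being at $x$ and then moving right and left, respectively. Conservation of probability and the cap require

$$
r_x-l_{x+1}=J_x,\qquad r_x+l_x\le\varepsilon p_x^s.
$$

Conversely, any nonnegative solution defines an admissible Markov step, with transition probabilities $r_x/p_x^s$ and $l_x/p_x^s$ wherever $p_x^s>0$.

The nonnegative solutions of the first equation are $r_x=J_x^++h_x$ and $l_{x+1}=J_x^-+h_x$, with $h_x\ge0$. The second condition becomes

$$
h_{x-1}+h_x\le c_x.
$$

It can be met precisely when all $c_x\ge0$. The error probability is $\sum_x|J_x|+2\sum_xh_x$, which is smallest at $h=0$. This minimizer is the Markov step constructed in Ref. [2].

To find the maximum, note that $h^*$ is feasible and that every feasible $h$ vanishes outside $-s\le x<s$. Let $x$ be the first index at which a feasible $h$ differs from $h^*$. The constraints at $x$ and $x+1$ imply $h_x<h_x^*$. Raise $h_x$ to $h_x^*$, and lower $h_{x+1}$ by the same amount, stopping at zero. This preserves feasibility and does not decrease $\sum h$. Finitely many such changes turn $h$ into $h^*$, so $h^*$ is a maximizer. Convexity supplies all intermediate values. ∎

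The Markov steps for different $s$ can be chosen independently of one another. Summing the intervals (8) over $s=0,\dots,t-1$ therefore gives the exact range of $\lambda$.

In this notation, the spread condition of Ref. [2] reads $J_x\le p_x^s$ and $-J_{x-1}\le p_x^s$. Since $J_x-J_{x-1}=p_x^s-p_x^{s+1}\le p_x^s$ always holds, it is equivalent to Eq. (7) at $\varepsilon=1$.

Finally, consider tests based on $N$ independent repetitions of one process. Each repetition is read out once, after a number of steps $s\le t$ that may be chosen randomly and adaptively. A test must always pass a flawless circuit, and must pass any circuit with $\lambda\ge\lambda_0$ with probability at most $\delta$.

**Claim 9.** *Equation (9) holds. For $\varepsilon\le1/2$ and $0<\lambda_0\le\varepsilon W$, such a test exists if and only if $(1-\lambda_0/W)^N\le\delta$.*

*Proof.* Every error changes the parity. The error probability of step $s+1$ is therefore $\pi_{s+1}-\pi_s$ plus twice the probability of moving from an odd site to an even one. The latter probability is at most $\varepsilon\pi_s$. Summing over $s$, with $\pi_0=0$, gives Eq. (9).

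With the random lengths of the main text, Eq. (9) shows that each readout is odd with probability at least $\lambda/W$. Passing the circuit only when all readouts are even proves sufficiency.

For necessity, let $\pi=\lambda_0/W\le\varepsilon$ and consider a walk on $\{0,1\}$. Its first step goes to $1$ with probability $\pi$. Later steps move $1\to0$ with probability $\varepsilon$, and $0\to1$ with probability $\varepsilon\pi/(1-\pi)\le\varepsilon$. Then $p_1^s=\pi$ for all $s\ge1$, and

$$
\lambda=\pi+2\varepsilon\pi(t-1)=\lambda_0.
$$

Whatever lengths are chosen, all $N$ readouts vanish with probability $(1-\pi)^N$. The test must then pass the circuit, because a flawless one produces the same record. ∎

For comparison, let $\lambda_0\le\varepsilon$. Consider a circuit that errs in the first step with probability $\lambda_0$ and afterwards only undoes this error, with probability $\varepsilon$ per step. It has $\lambda\ge\lambda_0$, yet a full burst reveals it with probability only $\lambda_0(1-\varepsilon)^{t-1}$. This is the exponential cost of fixed burst lengths stated in the main text.
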